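\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{convention}[thm]{Convention}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hd}{\hat d}
\DeclareMathOperator{\Min}{Min}

\title{Conjugacy in relatively hyperbolic groups with linear overhead}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F10, 20F65, 20F67, 68Q25, 68W32}
\keywords{Conjugacy problem, word problem, relatively hyperbolic groups, linear time}

\begin{document}

\begin{abstract}
Epstein and Holt solved the conjugacy problem in hyperbolic groups in linear time. For relatively hyperbolic groups, Bumagin gave an algorithm that is slower than those of the parabolic subgroups by a factor of at most $n^2\log n$. We remove this factor: the conjugacy problem in any finitely generated relatively hyperbolic group reduces in deterministic linear time to the word and conjugacy problems in its parabolic subgroups. In particular, it is solvable in linear time when these subgroups are virtually nilpotent. We also remove the logarithm from Farb's bound for the word problem, even on a Turing machine.
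\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dehn's conjugacy problem for a finitely generated group asks whether two given words represent conjugate elements. The conjugacy search problem asks for a conjugating element when one exists. In a hyperbolic group, conjugacy can be decided in linear time, by a theorem of Epstein and Holt~\cite{EH}. In a relatively hyperbolic group the running time depends on the parabolic subgroups, and the question takes the following form.

\textbf{The Overhead Problem.} Let $G$ be hyperbolic relative to $P_1,\dots,P_m$. How much longer does it take to solve the word problem and the conjugacy problem in $G$ than in the subgroups $P_i$?

Bumagin~\cite{B1} proved that solvability of the conjugacy problem passes from the $P_i$ to $G$; see also Osin~\cite{Osin} for hyperbolic elements. In~\cite[Theorem 1.5]{B2} she obtained the time bound
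\[
O\bigl(\max\{f_c(n),\ n^2f_w(n)\log n\}\bigr),
\]
where $f_w$ and $f_c$ bound the word and conjugacy problems in the $P_i$. This gives $O(n^3\log n)$ when the $P_i$ are abelian, and also when they are nilpotent~\cite[Theorem 4.8]{MMNV}. Antol\'in and Ciobanu~\cite{AC} obtained $O(n^3)$ in the abelian case. These algorithms look for a short conjugator between each pair of cyclic permutations of the input words, an approach studied further by Antol\'in and Sale~\cite{AS}. Linear algorithms are known for particular families, such as the subgroups of right-angled Artin groups treated in~\cite{CGW}, but we know of no better general bound.

We show that the overhead is only a constant factor. Throughout, the group $G$ is fixed and all algorithms are deterministic. Unless Turing machines are mentioned, time is measured, as in~\cite{EH}, on a random access machine; arithmetic on integers of $O(\log n)$ bits takes unit time. An element is \emph{parabolic} if it is conjugate into some $P_i$, and \emph{hyperbolic} otherwise.

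\begin{thm}\label{thm:main}
Let $G$ be a finitely generated group, hyperbolic relative to $P_1,\dots,P_m$. There is an algorithm that decides whether two words $u,v$ of total length $n$ are conjugate in $G$, and that runs in time $O(n)$ apart from the following subroutine calls:
\begin{enumerate}
\item calls to the word problems of the $P_i$, on words of \emph{total} length $O(n)$;
\item only if $u$ and $v$ are both parabolic, a bounded number of calls to the conjugacy problems of the $P_i$, on words of length $O(n)$.
\end{enumerate}
If $u$ and $v$ are conjugate and hyperbolic, the algorithm returns a conjugator of length $O(n)$. If they are conjugate and parabolic, a conjugator is found with at most two further calls, on words of length $O(n)$, to the conjugacy search problems of the $P_i$.
\end{thm}

The group may have torsion, and the subroutines are black boxes: we use neither normal forms nor geodesics in the $P_i$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:end}.

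Let $f$ be a function such that $f(n)\geq n$ and $f(n)/n$ is nondecreasing. We say that a problem is solvable in time $\preceq f$ if it is solvable in time $O(f(An))$ for some constant $A$. The constant allows for a change of generators; for $f(n)=n^a\log^b n$ the condition just means time $O(f(n))$.

\begin{thm}\label{thm:time}
Let $G$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item If the word problem in each $P_i$ is solvable in time $\preceq f$, then so are the conjugacy problem and the conjugacy search problem for hyperbolic elements of $G$.
\item If the conjugacy problem in each $P_i$ is solvable in time $\preceq f$, then so is the conjugacy problem in $G$. The converse holds if the $P_i$ are torsion-free.
\item If both the conjugacy problem and the conjugacy search problem in each $P_i$ are solvable in time $\preceq f$, then so are both problems in $G$.
\end{enumerate}
\end{thm}
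\begin{proof}
We have $\sum f(n_j)\leq f(\sum n_j)$, and an algorithm for conjugacy also solves the word problem. So the upper bounds follow from Theorem~\ref{thm:main}. For the converse, $P_i\cap gP_ig^{-1}$ is finite whenever $g\notin P_i$~\cite[Proposition 2.36]{Osin}. Hence two elements of a torsion-free $P_i$ are conjugate in $G$ only if they are conjugate in $P_i$.
\end{proof}

The converse shows that the bound in (2) is optimal. The first step of the proof of Theorem~\ref{thm:main} also gives the optimal bound for the word problem. Farb~\cite[Theorem 3.7]{Farb} stated the bound $O(f(n)\log n)$. Sisto and Zbinden~\cite{SZ} report that they could not reconstruct an implementation with that running time, and they prove the bound $f(n)\log n$ for free products on a Turing machine. The next theorem follows from Corollary~\ref{cor:word} and Proposition~\ref{prop:cyclic}.

\begin{thm}\label{thm:word}
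Let $G$ be as in Theorem~\ref{thm:main}. The word problem in $G$ is solvable in time $\preceq f$ if and only if this is so in each $P_i$. In that case one can also decide in time $\preceq f$ whether a word is parabolic. These statements hold both for random access machines and for multitape Turing machines.
\end{thm}

We give two applications. The first covers limit groups~\cite{Dah} and fundamental groups of complete finite-volume manifolds of pinched negative curvature~\cite{Farb}.

\begin{thm}\label{thm:nilpotent}
If $G$ is finitely generated and hyperbolic relative to virtually nilpotent subgroups, then its conjugacy problem is solvable in linear time.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:time}, it suffices to treat a finitely generated virtually nilpotent group $P$. Let $N$ be a torsion-free nilpotent normal subgroup of finite index, with lower central series $(N_j)$. Store an element of $P$ as a coset representative together with Mal'cev coordinates in $N$. The coordinates of a word of length $n$ have $O(\log n)$ bits, and multiplication by a generator is given by fixed polynomials. So the input can be converted to this form in linear time.

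After trying all coset representatives, we need only decide whether $xux^{-1}=v$ for some $x\in N$. This requires $vu^{-1}\in N_1=N$. Suppose that $vu^{-1}\in N_j$ and that we know generators of $H_j=\{x\in N: xux^{-1}u^{-1}\in N_j\}$. The map $x\mapsto xux^{-1}u^{-1}N_{j+1}$ is a homomorphism $H_j\to N_j/N_{j+1}$ with kernel $H_{j+1}$. If $vu^{-1}N_{j+1}$ has no preimage, there is no solution. If $x$ is a preimage, replace $v$ by $x^{-1}vx$ and pass to $j+1$. In fixed nilpotent groups, subgroup membership, kernels and preimages are computable in time polynomial in the binary length of the coordinates~\cite[Section 1.1]{MMNV}. There are boundedly many steps, so this stage takes time polynomial in $\log n$.
\end{proof}

The second application improves the bound $O(n\log^3n)$ of~\cite[Theorem 1.1]{SZ}.

\begin{cor}
The word problem in the fundamental group of a closed connected oriented $3$-manifold is solvable in time $O(n\log^2n)$ on a multitape Turing machine.
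\end{cor}
\begin{proof}
For prime manifolds this is shown in the proof of~\cite[Theorem 1.1]{SZ}. A free product is hyperbolic relative to its factors, so Theorem~\ref{thm:word} applies.
\end{proof}

We do not know whether all of Theorem~\ref{thm:main} holds on a Turing machine. Our matching algorithm makes essential use of random access.

The proof has three ingredients. The first is a schedule for Farb's curve shortening under which a long parabolic subword is not tested again after every small change. The second attaches canonical cyclic strings to a conjugacy class. Their symbols are finite subsets of $G$, and two symbols can be compared only through the word problem, at a price that depends on how they happen to be spelled. The third is an algorithm that matches such strings at linear total price (Theorem~\ref{thm:match}). Once the symbols are matched they can be numbered, and we finish along the lines of~\cite{EH}.

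Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:est} contains the geometry. Section~\ref{sec:pre} lists the finite data built into the algorithms, which are described in Section~\ref{sec:alg}.

\section{Definitions and Notation}\label{sec:def}

\subsection{Relatively hyperbolic groups}
We follow~\cite{Osin}. Since $G$ is finitely generated, so are the $P_i$. Fix a finite alphabet $S=S_0\sqcup S_1\sqcup\dots\sqcup S_m$, where $S_0$ generates $G$ and $S_i$ generates $P_i$ for $i\geq1$. Each part is symmetric, and no letter represents $1$. A change of generators takes linear time, so nothing is lost by this choice. From now on the notation $S_i$ implies $i\geq1$. We write $|w|$ for the length of a word or a path, and $d_S$ for the word metric.

Let $\hat\Gamma$ be the Cayley graph of $G$ with respect to $S_0\sqcup(P_1\setminus\{1\})\sqcup\dots\sqcup(P_m\setminus\{1\})$. Its metric $\hd$ satisfies $\hd\leq d_S$ and is $\delta$-hyperbolic for some integer $\delta\geq1$. An edge path is a \emph{$(\lambda,c)$-quasi-geodesic} if each subpath, from $x$ to $y$ say, has length at most $\lambda\hd(x,y)+c$. Put $k=8\delta+2$. A path is a \emph{$k$-local geodesic} if all its subpaths with at most $k$ edges are geodesic. Such a path is a $(3,6\delta)$-quasi-geodesic~\cite[Theorem III.H.1.13]{BH}.

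Two edges with labels from the same $P_i$ are \emph{connected} if their endpoints lie in one left coset of $P_i$. We say that a path is \emph{without backtracking} if no two of its edges are connected. Geodesics are without backtracking. We use bounded coset penetration in the following form.

\begin{thm}[{\cite[Theorem 3.23]{Osin}}]\label{thm:bcp}
For all $\lambda\geq1$ and $c\geq0$ there is an integer $\varepsilon=\varepsilon(\lambda,c)$ with the following property. Let $\alpha$ and $\beta$ be $(\lambda,c)$-quasi-geodesics without backtracking that have the same endpoints. Then:
\begin{enumerate}
\item every vertex of $\alpha$ is within $d_S$-distance $\varepsilon$ of a vertex of $\beta$;
\item every $P_i$-edge of $\alpha$ whose endpoints are at $d_S$-distance greater than $\varepsilon$ is connected to an edge of $\beta$.
\end{enumerate}
\end{thm}

Assertion (1) remains true if $\beta$ backtracks. Indeed, a subpath that begins and ends with connected edges can be replaced by at most one edge. This adds no vertices and preserves the constants $(\lambda,c)$.

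Put $\tau(g)=\lim_{r\to\infty}\hd(1,g^r)/r$. This is a conjugacy invariant, $\tau(g^r)=r\tau(g)$ for $r\geq1$, and $\hd(z,gz)\geq\tau(g)$ for all $z\in G$. We call $g$ \emph{loxodromic} if $\tau(g)>0$. Parabolic elements are not loxodromic.

\subsection{Notation}
A \emph{syllable} of a word is either a letter of $S_0$ or a maximal nonempty subword over one alphabet $S_i$. We also use an auxiliary letter $\#$, which is a syllable by itself. A word over $S$ in which no syllable represents $1$ labels a path in $\hat\Gamma$ with one edge per syllable.

Let $F_i=\{p\in P_i: d_S(1,p)\leq\varepsilon(1,2)\}$. Fix an integer $C\geq4$ such that every element of every $F_i$ is spelled by at most $C$ letters of $S_i$. A syllable is \emph{short} if it has at most $C$ letters, and \emph{long} otherwise. A long syllable $q$ is \emph{inflated} if it equals in $P_i$ a word over $S_i$ of length at most $C$. This can be tested by boundedly many calls to the word problem of $P_i$, on words of length at most $2|q|$.

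In a \emph{guarded word}, the first and last letters are called guards and may be any letters of $S\cup\{\#\}$; the other letters lie in $S$. A syllable is \emph{inner} if it contains no guard. In a bi-infinite word all finite syllables are inner.

\begin{Def}
There are two kinds of \emph{moves}.
\begin{enumerate}
\item A \emph{deflation} replaces an inflated inner syllable by an equal word of length at most $C$ over the same alphabet.
\item A \emph{block} is a string $b$ of between $1$ and $k$ consecutive short inner syllables. Let $s$ and $s'$ be the letters adjacent to $b$. A \emph{shortening} replaces $b$ by a word $b'$, equal to $b$ in $G$, such that $sb's'$ has fewer syllables than $sbs'$.
\end{enumerate}
\end{Def}

Whether a shortening applies depends only on $b$ and on the alphabets containing $s$ and $s'$. If it applies when a neighbour of the block is $\#$, then it also applies with any other neighbour. For each of the finitely many triples $(s,b,s')$ that admit a shortening we fix one word $b'$. Let $R$ bound the lengths of these words, and put
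\[
\Phi(w)=|w|+(R+1)\cdot(\text{number of syllables of }w)\leq(R+2)|w|.
\]
A shortening replaces at most $kC$ letters and lowers $\Phi$ by at least $1$. A deflation of $\ell$ letters lowers $\Phi$ by at least $\ell-C\geq\ell/(C+1)$. Therefore
\begin{equation}\label{eq:potential}
\text{a move that replaces $\ell$ letters lowers $\Phi$ by at least $\ell/(kC)$.}
\end{equation}

A word $w$ is \emph{reduced} if no move applies to $\#w\#$. A nonempty word $w$ is \emph{cyclically reduced} if its first and last letters do not lie in a common $S_i$ and no move applies to the bi-infinite word $\cdots www\cdots$. Finally, put $n_0=6(kC+2)$.

\section{Estimates}\label{sec:est}

\subsection{Reduced words}
The following lemma is a version of the argument behind Farb's curve shortening; compare~\cite[Lemma 5.1]{B2}.

\begin{lem}\label{lem:local}
A reduced word labels a $k$-local geodesic. If $w$ is cyclically reduced, then so does $\cdots www\cdots$.
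\end{lem}
\begin{proof}
No syllable represents $1$: a long one would be inflated, and deleting a short one would be a shortening. Suppose that the path is not a $k$-local geodesic. Let $\alpha=e_1\cdots e_r$, with $2\leq r\leq k$, be a shortest non-geodesic subpath. Let $\beta$ be a geodesic with the same endpoints, so that $|\beta|<r$.

All proper subpaths of $\alpha$ are geodesic. Hence $\alpha$ is a $(1,2)$-quasi-geodesic, and the only edges that could be connected are $e_1$ and $e_r$. For $r=2$ this would contradict the maximality of syllables. For $r\geq3$ it would put both ends of the geodesic $e_1\cdots e_{r-1}$ in one coset. So $\alpha$ is without backtracking.

Suppose that $e_t$ comes from a long syllable. Its label is not in $F_i$, so by Theorem~\ref{thm:bcp} we can write $\beta=\beta_1e\beta_2$ with $e$ connected to $e_t$. If $t<r$, then $e_1\cdots e_t$ is geodesic, whence $t\leq|\beta_1|+1$. Likewise, if $t>1$, then $r-t+1\leq|\beta_2|+1$. Together these inequalities would give $r\leq|\beta|$, so $t\in\{1,r\}$. If $t=1$, then the geodesic $\beta_1e$ has both ends in one coset, so $e$ is the first edge of $\beta$. Similarly, if $t=r$, then $e$ is the last edge. If both $e_1$ and $e_r$ are long, they are connected to different edges of $\beta$, and so $r\geq3$.

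Thus the short syllables of $\alpha$ form a nonempty block $b$. Spell each $S_0$-edge of $\beta$ by its letter and each $P_i$-edge by a word over $S_i$. If $e_1$ is long, choose the first of these words to begin with the syllable of $e_1$. If $e_r$ is long, choose the last to end with the syllable of $e_r$. Substituting this spelling for that of $\alpha$ changes only $b$, and it lowers the number of syllables. So a shortening applies, a contradiction.
\end{proof}

\subsection{Parabolic elements}
The next lemma is essentially~\cite[Lemma 3.12]{B2}.

\begin{lem}\label{lem:parabolic}
Let $p\in P_i$ and $q\in P_j$ be conjugate in $G$. Then either $i=j$ and they are conjugate in $P_i$, or $p$ is conjugate in $P_i$ to an element of $F_i$ and $q$ is conjugate in $P_j$ to an element of $F_j$.
\end{lem}
\begin{proof}
We may assume that $p\neq1$ and that the first alternative fails. Let $gpg^{-1}=q$. After conjugating $p$ in $P_i$ and $q$ in $P_j$, we may assume that $g$ is $\hd$-shortest in $P_jgP_i$. Let $\gamma$ be a geodesic from $1$ to $g$. It meets $P_j$ only in its first vertex and $gP_i$ only in its last. The same holds for $q\gamma$, since $q$ preserves both cosets.

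Let $e$ be the $P_i$-edge from $g$ to $gp$, and let $e'$ be the $P_j$-edge from $1$ to $q$. Then $\gamma e$ and $e'(q\gamma)$ are $(1,2)$-quasi-geodesics without backtracking from $1$ to $gp=qg$. The edges $e$ and $e'$ are not connected, for otherwise $i=j$ and $g\in P_i$. So neither is connected to any edge of the other path. Theorem~\ref{thm:bcp} gives $p\in F_i$ and $q\in F_j$.
\end{proof}

\subsection{Loxodromic elements}\label{sec:lox}
Let $u$ be a nonempty word with syllables $s_0,\dots,s_{\sigma-1}$, none of which represents $1$. Read the subscripts modulo $\sigma$. The \emph{periodic path} of $u$ has vertices $a_i$, $i\in\Z$, where $a_0=1$ and $a_{i+1}=a_is_i$. Thus $a_{i+\sigma}=ua_i$. This path is a quasi-geodesic if and only if $u$ is loxodromic.

We can therefore fix integers $\lambda\geq3$ and $c\geq6\delta$ such that each of the finitely many loxodromic elements $g$ with $d_S(1,g)\leq n_0$ is represented by a word whose periodic path is a $(\lambda,c)$-quasi-geodesic. Any word whose periodic path is a $(\lambda,c)$-quasi-geodesic is called \emph{axial}. By Lemma~\ref{lem:local}, cyclically reduced words are axial.

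In this subsection $u$ is axial. None of the constants below depends on $u$.

An \emph{axis} of a positive power $Y$ of $u$ is the vertex sequence $(z_t)_{t\in\Z}$ of a bi-infinite geodesic such that $Yz_t=z_{t+\ell}$ for some $\ell>0$ and all $t$. Necessarily $\ell=\tau(Y)$. Put
\[
\Min(Y)=\{z\in G:\hd(z,Yz)=\tau(Y)\}.
\]
If $z\in\Min(Y)$, then the $\langle Y\rangle$-translates of any geodesic from $z$ to $Yz$ form an axis. So $\Min(Y)$ is the union of the axes of $Y$.

\begin{lem}\label{lem:tube}
There is a constant $\rho$ with the following property. Let $B$ be the $d_S$-ball of radius $\rho$ about $1$. Then $T=\bigcup_ia_iB$ contains the vertices of every geodesic between two of the $a_i$, and it contains every axis of every positive power of $u$.
\end{lem}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:bcp}(1). An axis $(z_t)$ lies at finite Hausdorff distance from the periodic path. By stability of quasi-geodesics, this distance is at most a constant $H=H(\delta,\lambda,c)$. Join $z_{-t}$ to $z_t$ by a path that takes at most $H$ steps to reach the periodic path, follows it, and then takes at most $H$ more steps. This is a $(\lambda,c')$-quasi-geodesic with $c'=c+2H(\lambda+1)$. So $z_0$ is within $d_S$-distance $\rho=\varepsilon(\lambda,c')$ of one of its vertices. For $t>H+\rho$ that vertex must be some $a_i$. The same argument applies to every vertex of the axis.
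\end{proof}

The \emph{index} $\iota(z)$ of $z\in T$ is the least $i$ with $z\in a_iB$. At most $|B|$ vertices have any given index, and $\iota(uz)=\iota(z)+\sigma$. For $z,z'\in T$ we have
\begin{equation}\label{eq:index}
\hd(z,z')-2\rho\ \leq\ |\iota(z)-\iota(z')|\ \leq\ \lambda(\hd(z,z')+2\rho)+c.
\end{equation}
Put
\[
J=\lambda(2\rho+1)+c,\qquad K=(\lambda(2J+6\rho)+c+1)|B|,\qquad M=K!.
\]
Along an edge in $T$ the index changes by at most $J$. Hence every axis meets each of the sets $Z_i=\{z\in T:i\leq\iota(z)<i+J\}$. We write $Z=Z_{\iota(1)}$ and note that $|Z|\leq K$.

The next lemma is a relative version of the rationality of translation lengths in hyperbolic groups, due to Gromov and Delzant~\cite{Del}.

\begin{lem}\label{lem:axis}
The element $u^M$ has an axis.
\end{lem}
\begin{proof}
Consider the complete directed graph on $Z$, with loops, in which the arc $(z,z')$ has weight $\hd(z,uz')$. Let $\mu$ be the least mean weight of a simple cycle.

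Take a geodesic from $1$ to $u^r$; its vertices lie in $T$. For $0\leq j\leq r$, its first vertex of index at least $\iota(1)+j\sigma$ has the form $u^jz_j$ with $z_j\in Z$. These vertices occur in order, so the walk $z_0,\dots,z_r$ has weight at most $\hd(1,u^r)$. The walk decomposes into simple cycles and fewer than $K$ further arcs, so its weight is at least $(r-K)\mu$. Letting $r\to\infty$ gives $\mu\leq\tau(u)$.

Let $z$ lie on a simple cycle of mean weight $\mu$. The length of this cycle divides $M$, so the triangle inequality gives $\hd(z,u^Mz)\leq M\mu\leq\tau(u^M)$. Hence $z\in\Min(u^M)$.
\end{proof}

Let $Y$ be a positive power of $u^M$. A \emph{height function} for $Y$ is a map $h\colon G\to\Z$ that is $1$-Lipschitz for $\hd$ and satisfies $h(Yx)=h(x)+\tau(Y)$. One is given by the Busemann function $h(x)=\lim_{t\to\infty}(\hd(z_{-t},x)-t)$ of an axis. Every height function increases by exactly $1$ at each step of every axis of $Y$, because it gains $\tau(Y)$ in $\tau(Y)$ steps.

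\begin{lem}\label{lem:level}
Each level set of a height function meets $\Min(Y)$ in a set of $\hd$-diameter at most $2J+4\rho$ and of cardinality at most $K$.
\end{lem}
\begin{proof}
Let $z,z'\in\Min(Y)$ have the same height. An axis through $z'$ meets $Z_{\iota(z)}$ in a vertex $z''$, and $\hd(z,z'')\leq J+2\rho$ by~\eqref{eq:index}. Also
\[
\hd(z',z'')=|h(z')-h(z'')|=|h(z)-h(z'')|\leq J+2\rho.
\]
This bounds the diameter. The bound on the cardinality then follows from~\eqref{eq:index}.
\end{proof}

\begin{lem}\label{lem:commute}
If $\zeta\in G$ commutes with a positive power $Y$ of $u^M$, then $\zeta^j$ commutes with $u$ for some $1\leq j\leq K$.
\end{lem}
\begin{proof}
The centralizer $C_G(Y)$ acts freely on the nonempty set $\Min(Y)\subset T$, which consists of finitely many $\langle Y\rangle$-orbits. So $\langle Y\rangle$ is a central subgroup of finite index in $C_G(Y)$. By Schur's theorem, the commutator subgroup $F$ of $C_G(Y)$ is finite.

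If $h$ is a height function for $Y$, then so is $x\mapsto\min_{g\in F}h(gx)$. The latter is constant on $F$-orbits, so $|F|\leq K$ by Lemma~\ref{lem:level}. The $K+1$ elements $\zeta^ju\zeta^{-j}$, $0\leq j\leq K$, all lie in $Fu$. Hence two of them coincide.
\end{proof}

\begin{Def}\label{def:strand}
Put $U=u^M$ and $L=\tau(U)$. Let $\Lambda$ be the directed graph on $\Min(U)$ whose arcs are the pairs $(z_t,z_{t+1})$ of consecutive vertices of axes of $U$. A \emph{strand} of $u$ is a connected component of $\Lambda$. The \emph{layers} $V_t$, $t\in\Z$, of a strand are its intersections with the level sets $h^{-1}(t)$ of a height function $h$ for $U$.
\end{Def}

Two height functions differ by a constant on each strand, so the layers are well defined up to a shift of $t$. A strand is a union of axes. It therefore meets $Z$, and there are at most $K$ strands. For the same reason, and by Lemma~\ref{lem:level}, we have $UV_t=V_{t+L}$ and $1\leq|V_t|\leq K$.

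Definition~\ref{def:strand} depends only on the element $u$ and not on its spelling. This gives the following.

\begin{cor}\label{cor:canonical}
Let $u$ and $v$ be axial words with $gug^{-1}=v$. Then $g$ maps each strand of $u$, with layers $V_t$, onto a strand of $v$, with layers $V'_t$. There is $s\in\Z$ such that $gV_t=V'_{t+s}$ for all $t$. In particular, $V_t^{-1}V_{t+1}=(V'_{t+s})^{-1}V'_{t+s+1}$ as subsets of $G$.\qed
\end{cor}

\section{Preliminary computations}\label{sec:pre}

The following finite data depend only on $G$, the $P_i$ and $S$. Since these are fixed, we regard the data as part of the program.
\begin{enumerate}
\item[(T1)] The constants above, the list of shortenings, and words for the elements of $B$. For the elements of $F_i$ we store words over $S_i$ of length at most $C$.
\item[(T2)] For each word of length at most $n_0$, whether it is loxodromic, parabolic or neither. In the first case we store an axial word equal to it. In the second we store a conjugate word over some $S_i$, together with a conjugator.
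\item[(T3)] For each pair of words of length at most $n_0$, whether they are conjugate in $G$, and a conjugator if they are.
\end{enumerate}

\begin{convention}
The \emph{cost} of a computation is the number of its steps plus the total length of the words it submits to the word problems of the $P_i$. Implied constants do not depend on the input.
\end{convention}

We use the Knuth--Morris--Pratt algorithm~\cite{KMP} only for strings whose symbols can be compared in constant time. In linear time it finds the least period of a string, and all rotations that carry one cyclic string to another.

\section{Algorithms}\label{sec:alg}

\subsection{Curve shortening}
The algorithms of this subsection run on a multitape Turing machine, and hence at the same cost on a random access machine. We start from the two-stack form of Dehn's algorithm~\cite{DA}. The new point is that the test of a long syllable is postponed until enough steps have been made to pay for it.

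\begin{lem}\label{lem:reduce}
Given a guarded word of length $n$, one can apply moves to it until no move is possible, at cost $O(n)$.
\end{lem}
\begin{proof}
The current word is split into a \emph{prefix} and a \emph{suffix}, kept on two stacks. At first the prefix is the left guard. An inner syllable is \emph{closed} if it lies in the prefix together with the letter that follows it. Some closed long syllables are flagged as \emph{pending}, and each of these has a counter, its \emph{credit}.

To \emph{roll back} after a move means to return the substituted word, and everything after it, to the suffix. The last syllable of the prefix is then no longer closed. If it was pending, its flag and counter are discarded.

We repeat the following step until the suffix is empty and nothing is pending.
\begin{enumerate}
\item If the suffix is nonempty, \emph{push} its first letter onto the prefix. Otherwise call the step \emph{idle}.
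\item If there are pending syllables, add $1$ to the credit $\kappa$ of the rightmost one, $q$. If $\kappa$ is now a power of $2$ and $|q|\leq8\kappa$, remove the flag and counter of $q$ and test $q$. If $q$ is inflated, deflate it, roll back, and end the step.
\item If the push closed a long syllable, make it pending with credit $0$. If it closed a short syllable, and a shortening applies to a block ending with that syllable, apply the shortening and roll back.
\end{enumerate}
Between steps, no shortening applies to a block of closed syllables, and every closed long syllable is either pending or not inflated. So no move is possible at the end.

\emph{A pending syllable is close to the end of the prefix.} A long syllable $q$ has more than $4$ letters, so the least power of $2$ that is at least $|q|/8$ is at most $|q|/4$. Hence $q$ receives at most $|q|/4$ credits during any period in which it stays closed.

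Let $q$ be pending with credit $\kappa\geq1$, and let $H$ letters follow it in the prefix. The first of these letters closed $q$. Each of the others, when it was last pushed, gave a credit either to $q$ or to a long syllable $q'$ lying between $q$ and that letter. In the second case $q'$ has stayed closed ever since. The syllables $q'$ are disjoint and lie among the $H$ letters. Therefore $H\leq1+\kappa+H/4$, and
\begin{equation}\label{eq:height}
H\leq3\kappa\leq|q|.
\end{equation}

\emph{There are $O(n)$ steps.} By~\eqref{eq:potential}, the moves replace $O(n)$ letters in total, and the word always has length $O(n)$. A rollback returns $O(1)$ letters after a shortening. By~\eqref{eq:height}, it returns at most $C+|q|$ letters after the deflation of $q$. So there are $O(n)$ pushes.

A maximal run of idle steps ends either with the deflation of some $q$ or with the end of the computation. In the first case its credits go to $q$ and to syllables after $q$, so it has at most $|q|$ steps by~\eqref{eq:height}. In the second case its length is at most that of the final word. So there are $O(n)$ idle steps.

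\emph{A step has bounded average cost.} Only the counter of the rightmost pending syllable is ever changed or discarded. We keep the counters in binary on a third stack, with the least significant digit on top. Counting to $\kappa$ and then erasing the counter takes $O(\kappa)$ steps, and the carries show when a power of $2$ is reached.

When the credit of $q$ reaches a power of two, $\kappa$, we walk back to the flag at the end of $q$, read at most $8\kappa+1$ further letters, and test $q$ if $|q|\leq8\kappa$. By~\eqref{eq:height} this costs $O(\kappa)$. Summed over the powers of $2$, it is $O(1)$ per credit. Apart from moves and rollbacks, which were counted above, all other operations inspect a bounded part of the prefix. (To recognize the syllable of the left guard, we mark its letters as they are pushed.)
\end{proof}

\begin{cor}\label{cor:word}
Given a word $w$, one can decide at cost $O(|w|+1)$ whether $\hd(1,w)$ is $0$, $1$ or larger. In particular, the word problem in $G$ has linear cost.
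\end{cor}
\begin{proof}
Apply Lemma~\ref{lem:reduce} to $\#w\#$. The resulting word labels a $k$-local geodesic. If $\hd(1,w)\leq1$, this path has at most $3+6\delta\leq k$ edges, so it is geodesic. It therefore suffices to count syllables.
\end{proof}

\begin{prop}\label{prop:cyclic}
Given a word $u$ of length $n$, one can compute at cost $O(n)$ words $a$ and $w$ of length $O(n)$ with $u=awa^{-1}$ in $G$, such that one of the following holds, and one can tell which:
\begin{enumerate}
\item[(a)] $w$ is axial;
\item[(b)] $w$ is a word over some $S_i$;
\item[(c)] $|w|\leq n_0$, and $w$ is neither loxodromic nor parabolic.
\end{enumerate}
\end{prop}
\begin{proof}
Start with $w=u$ and work in rounds. Each round begins by reducing $w$ with Lemma~\ref{lem:reduce}; let $\ell$ be the new length of $w$. If $\ell\leq n_0$, finish using (T2). If $w$ is a word over some $S_i$, stop. Otherwise there are two cases.

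\emph{Case 1: some syllable, over $S_i$ say, has at least $\ell/3$ letters.} Permute $w$ cyclically to $qr$, where $q$ is a word over $S_i$ containing this syllable, and $r$ neither begins nor ends in $S_i$. Apply Lemma~\ref{lem:reduce} to $srs$, with guards $s\in S_i$. Write the result as $spr'p's$, where $p$ and $p'$ are words over $S_i$ and $r'$ neither begins nor ends in $S_i$. Replace $w$ by its conjugate $(p'qp)r'$.

If $r'$ is empty, we are in case (b). If the long syllable $p'qp$ is not inflated, then the new word is cyclically reduced, and we are in case (a). Otherwise we deflate $p'qp$, which lowers $\Phi$ by at least $\ell/3-C\geq\ell/6$, and start a new round.

\emph{Case 2: every syllable has fewer than $\ell/3$ letters.} Cut $w=w_1w_2$ between two syllables so that $|w_1|,|w_2|\geq\ell/3$. Both $w_1$ and $w_2$ are reduced. Reduce $w_2w_1$ to a word $w'$, and let $E$ be the total number of letters replaced by the moves.

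During this reduction, write the current word as $xry$, where $x$ is the untouched prefix of $w_2$ and $y$ is the untouched suffix of $w_1$. Initially $r$ is empty. No move applies to a subword that lies, together with its two neighbouring letters, in $\#x$ or in $y\#$. So each replaced subword overlaps or abuts $r$. Consequently $x$ and $y$ lose at most $E$ letters altogether.

Suppose that $E\leq\ell/6$. Then $x$ and $y$ each keep at least $\ell/6>kC+2$ letters. The junctions in $\cdots w'w'w'\cdots$ therefore agree with the junction in $w_1w_2$ for more than $kC+2$ letters on each side. In particular, the syllables of this bi-infinite word are those of $w'$. A block together with its neighbours has at most $kC+2$ letters, so it occurs in one of the reduced words $w'$ and $w$. Hence $w'$ is cyclically reduced, and we stop in case (a). If instead $E>\ell/6$, then $\Phi$ has fallen by at least $\ell/(6kC)$, and we start a new round with $w'$.

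No part of a round other than the last increases $\Phi(w)$. Since $\Phi(w)\leq(R+2)\ell$ after the initial reduction, each such round lowers $\Phi(w)$ by a fixed proportion. The cost of a round, and the length of the conjugator it contributes to $a$, are linear in the value of $\Phi(w)$ at its start. Summing a geometric series gives the result.
\end{proof}

\subsection{Matching with priced comparisons}
This subsection does not involve groups. Let $x$ and $y$ be cyclic strings indexed by $\Z/L$. Each of their $2L$ \emph{cells} holds a hidden symbol and has a known positive integer weight. A \emph{comparison} tells us whether two cells hold the same symbol, and its \emph{price} is the sum of their weights. Prices of this kind were studied for sorting and selection by Gupta and Kumar~\cite{GK}. The usual matching algorithms make $O(L)$ comparisons, but they may use a heavy cell many times.

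\begin{thm}\label{thm:match}
Let $W$ be the total weight of the cells. The set
\[
\Sigma=\{s\in\Z/L: x_t=y_{t+s}\text{ for all }t\},
\]
which is empty or a coset of a subgroup, can be computed in time $O(W)$ with comparisons of total price $O(W)$.
\end{thm}
\begin{proof}
Sort the cells by counting, so that the cell of \emph{rank} $r$ has weight $\omega_r$ and $\omega_1\geq\dots\geq\omega_{2L}$. Put $\omega_r=0$ for $r>2L$.

We maintain a coset $s+D\Z\subset\Z/L$ that contains $\Sigma$, where $D$ divides $L$. Let $N=L/D$ be its size. We also maintain a set of \emph{settled} positions $t$, for which $x_t=y_{t+s'}$ is known for every $s'$ in the coset. This set is a union of residue classes modulo $D$. Initially $D=1$ and no position is settled. When all positions are settled, the coset equals $\Sigma$.

In each round we take the first unsettled $t$ and consider the $2N$ cells
\[
X_i=x_{t+iD},\qquad Y_i=y_{t+s+iD}\qquad(i\in\Z/N).
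\]
If $s+eD\in\Sigma$, then $X_i=Y_{i+e}$ for all $i$. The round will either settle the class of $t$, or \emph{reject} (show that $\Sigma=\emptyset$), or \emph{refine} the coset to one of size at most $N/2$. Let $j-1$ be the number of earlier refinements, so that $N\leq L/2^{j-1}$.

The \emph{pivot} is a lightest one of the $2N$ cells. To \emph{reveal} one of these cells is to compare it with the pivot, unless this has already been done in the round. Its price is at most twice the weight of the cell. Let $\xi_i$ be $1$ if $X_i$ equals the pivot, and $0$ otherwise. Define $\eta_i$ from $Y_i$ in the same way. The round runs as follows.
\begin{enumerate}
\item Put $\ell=\lfloor N/j^2\rfloor$. If $\ell>0$, reveal $\ell$ cyclically consecutive cells $X_i$ of least total weight, and let $p$ be the least period of the resulting binary string. Call a proper divisor $N'$ of $N$ \emph{eligible} if $N'<2j^2$, or if $\ell>0$ and $N'=N/p$.
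\item Reveal those of the $2N$ cells that have rank at least $N$. Then, for $N'=N-1,\dots,1$ in turn, reveal the cell of rank $N'$ if it is among the $2N$ cells. If $N'$ is eligible and some revealed bit is $0$, run the following test with $d=N/N'$.

The test \emph{succeeds} if, in each residue class modulo $d$, the revealed $\xi_i$ have a common value $\bar\xi_i$ and the revealed $\eta_i$ have a common value $\bar\eta_i$, and no nontrivial rotation of $\Z/d$ fixes $\bar\xi$. The first success ends the round. If $\bar\xi_i=\bar\eta_{i+e_0}$ for some $e_0$ and all $i$, we refine the coset to $s+e_0D+dD\Z$, which has size $N'$. If there is no such $e_0$, we reject.
\item If no test succeeds, all $2N$ cells have been revealed. If all bits are $1$, we settle the class of $t$. Otherwise we reject.
\end{enumerate}

\emph{Correctness.} During the test for $N'$, fewer than $N'$ of the $2N$ cells are hidden. A residue class modulo $d$ has $N'$ elements, so it contains a revealed $\xi_i$ and a revealed $\eta_i$. Suppose that the test succeeds and that $s+eD\in\Sigma$. As $i$ runs through a residue class, the $N'$ pairs $(X_i,Y_{i+e})$ are disjoint, so one of them is fully revealed. Hence $\bar\xi_i=\bar\eta_{i+e}$ for all $i$. This determines $e$ modulo $d$, which justifies both outcomes in (2).

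In (3), settling is clearly correct. To justify rejection, suppose that $\Sigma\neq\emptyset$ and that some bit is $0$. We show that some test succeeds. The string $\eta$ is a rotation of $\xi$, and the pivot has bit $1$. So $\xi$ is not constant, and its least cyclic period $d^*$ is a divisor of $N$ greater than $1$.

If $2d^*>\ell$, then $2d^*>N/j^2$, so $N/d^*<2j^2$. If $2d^*\leq\ell$, then the string in (1) has periods $p\leq d^*$ and length at least $p+d^*$. By the theorem of Fine and Wilf~\cite{FW} it has period $\gcd(p,d^*)$. It contains a full period of $\xi$, so $\xi$ also has period $\gcd(p,d^*)$, and thus $p=d^*$. In both cases $N/d^*$ is eligible. If the loop reaches this value, then every class modulo $d^*$ contains a revealed $\xi_i$. So a $0$ has been revealed, and the test is run and succeeds.

\emph{Time.} A settling round runs no test, takes time $O(N)$, and settles $N$ new positions. Any other round runs at most $2j^2$ tests, each in time $O(N)$, and there is at most one such round for each $j$. After sorting, the total time is $O(L+\sum_jj^2L/2^j)=O(L)$.

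\emph{Price.} The cosets are nested, so different settling rounds use disjoint sets of cells. Together they have price at most $2W$. A rejecting round occurs at most once and has price at most $2W$.

Suppose that the $j$th refinement reduces the size of the coset from $N_j$ to $N_{j+1}$. By averaging, the cells revealed in (1) weigh at most $W/j^2$. At most $2N_j$ cells are revealed in (2), and all have rank at least $N_{j+1}$. So they weigh at most
\[
\sum_{N_{j+1}\leq r<4N_j}\omega_r.
\]
Since $N_{j+1}\leq N_j/2$, each $r$ lies in this range for at most three values of $j$. The refining rounds therefore have total price at most $2W\sum_jj^{-2}+6W$.
\end{proof}

\subsection{Conjugacy of loxodromic elements}
We use the notation of Section~\ref{sec:lox}. A vertex $a_ib\in T$ is stored as the pair $(i,b)$, and $u$ acts by adding $\sigma$ to $i$. If $|i|=O(\sigma)$, the vertex can be spelled by a word of length $O(|u|)$.

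\begin{lem}\label{lem:layers}
Given an axial word $u$ of length $n$, one can compute at cost $O(n)$ the number $L$ and, for every strand, the following: the layers $V_0,\dots,V_L$, numbered so that $V_0$ meets $Z$; and a word for $z^{-1}z'$ for all $0\leq t<L$ and $(z,z')\in V_t\times V_{t+1}$. These words have total length $O(n)$, and $L\leq M\sigma$.
\end{lem}
\begin{proof}
If $\hd(a_ib,a_jb')\leq1$ with $b,b'\in B$, then $|i-j|\leq J$. Apply Corollary~\ref{cor:word} to the words $b^{-1}s_i\cdots s_{j-1}b'$ for $0\leq i<\sigma$, $i\leq j\leq i+J$ and $b,b'\in B$. Each syllable of $u$ is used a bounded number of times, so this costs $O(n)$. By periodicity, we now know which pairs name the same vertex and which vertices are adjacent. Thus we can list in constant time the neighbours of any vertex in the subgraph induced on $T$. Let $d_T\geq\hd$ be the metric of this subgraph.

Every axis of $U$ lies in $T$ and meets $Z$. Hence
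\[
L=\min_{z\in Z}d_T(z,Uz),
\]
and the arcs of $\Lambda$ are the $\langle U\rangle$-translates of the edges $(x,x')$ in $T$ that satisfy $d_T(z,x)+1+d_T(x',Uz)=L$ for some $z\in Z$. We have $L=M\tau(u)\leq M\sigma$. Breadth-first searches to depth $M\sigma$ from the vertices of $Z\cup UZ$ visit $O(\sigma)$ vertices. They yield $L$ and the finite graph $\Lambda/\langle U\rangle$.

Strands are $U$-invariant, so they correspond to the components of this quotient. Search each component, starting from a vertex of $Z$ at height $0$. Lift each new vertex along the arc by which it is reached, and translate the lift by a power of $U$ so that its height lies in $[0,L)$. This gives $V_0,\dots,V_{L-1}$, and $V_L=UV_0$.

Spell $z^{-1}z'$ using two words from $B$ and the syllables between the indices of $z$ and $z'$. To bound the total length, take an axis $(z_t)$ with $z_t\in V_t$. By Lemma~\ref{lem:level} and~\eqref{eq:index}, the at most $K^2$ words belonging to $t$ use only syllables $s_i$ with $|i-\iota(z_t)|=O(1)$. The vertices $z_0,\dots,z_{L-1}$ have indices of absolute value $O(\sigma)$, and each index occurs at most $|B|$ times. So each syllable of $u$ is used $O(1)$ times.
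\end{proof}

\begin{thm}\label{thm:lox}
Given axial words $u$ and $v$ of total length $n$, one can decide at cost $O(n)$ whether they are conjugate, and if so find a conjugator of length $O(n)$.
\end{thm}
\begin{proof}
Apply Lemma~\ref{lem:layers} to both words. If the two values of $L$ differ, the words are not conjugate. Otherwise fix one strand of $u$, with layers $V_t$, and treat each of the at most $K$ strands of $v$ in turn. Let $V'_t$ be the layers of the current one. Call $g$ \emph{adapted} if $gug^{-1}=v$ and $g$ maps the first strand onto the second. By Corollary~\ref{cor:canonical}, it suffices to produce boundedly many words of length $O(n)$, one of which is a conjugator if an adapted element exists. We then check these words by Corollary~\ref{cor:word}.

\emph{Step 1: aligning the layers.} Put $x_t=V_t^{-1}V_{t+1}$ and $y_t=(V'_t)^{-1}V'_{t+1}$. These subsets of $G$ depend only on $t$ modulo $L$. Each is given by a list of at most $K^2$ words; let its weight be one plus their total length. The total weight is $O(n)$. By Corollary~\ref{cor:word}, two of these sets can be compared at a cost linear in the sum of their weights.

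So Theorem~\ref{thm:match} computes $\Sigma$ at cost $O(n)$. If $\Sigma$ is empty, there is no adapted element. Otherwise $\Sigma=s_0+d\Z$, where $d$ divides $L$ and $0\leq s_0<L$. Shift the numbering of the $V'_t$ by $s_0$. Then $x_t=y_t=x_{t+d}$ for all $t$, and every adapted $g$ satisfies $gV_t=V'_{t+s}$ for some $s\in d\Z$.

\emph{Step 2: numbering the labels.} Fix a residue modulo $d$. All the lists for $x_t$ and $y_t$ with $t$ in this class describe the same set. Choose the lightest list, and number the elements of the set by their first occurrence in it. Compare every other list of the class with the chosen one. Over all residues this costs $O(n)$.

Each pair $(z,z')$ in $V_t\times V_{t+1}$ or in $V'_t\times V'_{t+1}$ now has a number $\nu(z,z')\leq K^2$. Given $t$ modulo $d$, this number and the element $z^{-1}z'$ determine each other. For a vertex $z$ of either strand, let $\varphi(z)$ be the vertex $z'$ of the next layer that minimizes $\nu(z,z')$. The map $\varphi$ commutes with $u^M$ on the first strand and with $v^M$ on the second. Moreover, $\varphi(gz)=g\varphi(z)$ for every adapted $g$.

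\emph{Step 3: threads.} A \emph{thread} for $u$ is a sequence $\theta_t\in V_t$, $t\in\Z$, such that
\[
\theta_{t+1}=\varphi(\theta_t)\quad\text{and}\quad\theta_{t+ML}=u^{M^2}\theta_t.
\]
Threads for $v$ are defined in the same way. The map $u^{-M}\varphi^L$ of $V_0$ to itself has a periodic point. Its period is at most $K$ and so divides $M$. Hence a thread exists. A thread is determined by $\theta_0$, so there are at most $K$ threads for each word, and we find them all in time $O(L)$.

The \emph{code} of a thread is the sequence of pairs $(t\bmod d,\ \nu(\theta_t,\theta_{t+1}))$. It is a cyclic string of length $ML$ whose symbols can be compared in constant time. Fix a thread $\theta$ for $u$, and compute the least cyclic period $e$ of its code. We have $\theta_t^{-1}\theta_{t+1}=\theta_{t+e}^{-1}\theta_{t+e+1}$ for all $t$. So $\zeta=\theta_e\theta_0^{-1}$ satisfies $\zeta\theta_t=\theta_{t+e}$ for all $t$, and $\zeta^{ML/e}=u^{M^2}$.

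\emph{Step 4: the candidates.} For each thread $\theta'$ for $v$, find the integers $s$ such that the code of $\theta$ at $t$ equals the code of $\theta'$ at $t+s$ for all $t$. If there are any, they form a set $s_1+e\Z$ with $0\leq s_1<e$. In that case $g_1=\theta'_{s_1}\theta_0^{-1}$ satisfies $g_1\theta_t=\theta'_{t+s_1}$ for all $t$. We output the words
\[
g_1\zeta^i,\qquad0\leq i<K.
\]
The vertices involved are at $\hd$-distance $O(L)$ from $1$. By~\eqref{eq:index}, these words have length $O(n)$.

Suppose that $g$ is adapted, with $gV_t=V'_{t+s}$. By Step 2, the formula $\theta'_{t+s}=g\theta_t$ defines a thread for $v$, and $s$ is one of the shifts found for this thread. Write $s=s_1+ie$ with $i\in\Z$. Then $g\theta_0=\theta'_s=g_1\zeta^i\theta_0$, so $g=g_1\zeta^i$. By Lemma~\ref{lem:commute}, some $\zeta^j$ with $1\leq j\leq K$ commutes with $u$. Reducing $i$ modulo $j$ gives a conjugator among the words we output.
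\end{proof}

\subsection{Conjugacy problem and conjugacy search problem}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Proposition~\ref{prop:cyclic} to $u$ and $v$, and replace them by the resulting conjugates. Cases (a), (b) and (c) correspond to loxodromic, parabolic and all other elements. If $u$ and $v$ fall into different cases, they are not conjugate. In case (a) we use Theorem~\ref{thm:lox}, and in case (c) we use (T3). So far the cost is $O(n)$.

In case (b), $u$ and $v$ are words over $S_i$ and $S_j$. If $i=j$, ask whether they are conjugate in $P_i$. If they are not, or if $i\neq j$, use $|F_i|+|F_j|$ calls to look for $p\in F_i$ conjugate to $u$ in $P_i$ and for $q\in F_j$ conjugate to $v$ in $P_j$. By Lemma~\ref{lem:parabolic}, $u$ and $v$ are then conjugate in $G$ if and only if such $p$ and $q$ exist and are conjugate in $G$. The last condition is recorded in (T3).

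It remains to assemble a conjugator. In cases (a) and (c) one has already been found. In case (b) we use either one call to the conjugacy search problem, for the pair $(u,v)$, or two calls, for $(u,p)$ and $(v,q)$, together with (T3). Multiplying by the conjugators from Proposition~\ref{prop:cyclic}, which have length $O(n)$, gives a conjugator for the original words.
\end{proof}

\end{document}
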